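\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\tw}{\mathfrak{t}}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\forces}{\Vdash}
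\newcommand{\seq}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}

\title{Realizing arbitrary tower spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, over a model of {\sf GCH}, every non-empty set of uncountable regular cardinals is the set of lengths of towers in some c.c.c.\ extension.
This removes both closure assumptions from Dordal's theorem of 1989 and completes the classification of the possible tower spectra, jointly with the size of the continuum.
In the same model the given set is also the spectrum of unbounded chains in ${}^\omega\omega$ and of towers in every $F_\sigma$-quotient, and it determines all types of gaps with a side of length at least $\tw$.
\end{abstract}

\maketitle

\section{Introduction}

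A tower is a well-ordered $\subseteq^*$-decreasing sequence of infinite subsets of $\omega$ which has no infinite pseudo-intersection.
The tower spectrum $\spec(\tw)$ is the set of regular cardinals which occur as lengths of towers, and its minimum is the tower number $\tw$.
Likewise, $\spec(\bb)$ is the set of regular lengths of unbounded $<^*$-increasing chains in ${}^\omega\omega$.
To classify the possible values of such a spectrum one has to find the restrictions imposed by {\sf ZFC}, and then force every set which obeys them.

Only a few restrictions are known for towers.
The spectrum is a non-empty set $\Theta$ of uncountable regular cardinals, and it is related to $\chi = \cc$ as follows:
\begin{enumerate}[(I)]
\item $\sup(\Theta) \leq \chi$,
\item $\min(\Theta) \leq \cof(\chi)$.
\end{enumerate}
On the forcing side, Hechler \cite{Hechler1972} obtained a model with large continuum and towers of every uncountable regular length up to $\cc$.
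At the other extreme, Baumgartner and Dordal \cite{BD} showed that $\spec(\tw) = \{\aleph_1\}$ in the Hechler model.
The most general realization result is due to Dordal; see \cite{FH} for recent work on its analogue in the higher Baire spaces.

\begin{theorem*}[Dordal, 1989, {\cite[Corollary 2.6]{Dordal}}]
Assume {\sf GCH} and let $\Theta$ be a non-empty set of uncountable regular cardinals such that
\begin{enumerate}[\normalfont (A)]
\item every regular limit point of $\Theta$ belongs to $\Theta$,
\item the successor of every singular limit point of $\Theta$ belongs to $\Theta$.
\end{enumerate}
Then $\spec(\tw) = \Theta$ holds in a forcing extension.
\end{theorem*}

This leaves the following classification problem.

\begin{question*}
Which sets of regular cardinals can be $\spec(\tw)$? In particular, are (A) and (B) needed?
\end{question*}

Monk \cite{Monk} showed that every non-empty set of regular cardinals is the tower spectrum of some atomless Boolean algebra.
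Spectra of the continuum, however, often do have closure properties.
The sizes of mad families are closed under singular limits \cite{Hechler1972}.
The cofinality spectrum of the infinite symmetric group \cite{ST} and the additivity spectra of the null ideal and of the ideal generated by the compact subsets of ${}^\omega\omega$ \cite{Soukup} contain $\operatorname{pcf}(A)$ for each of their countable subsets $A$.

The closest result in the opposite direction is Farah's analysis \cite{Farah} of a forcing which embeds a given partial order into ${}^\omega\omega$ without adding unnecessary long chains.
It addresses cardinals above $\sup(\Theta)$.
A cardinal $\lambda < \sup(\Theta)$ cannot be omitted by avoiding chains of length $\lambda$, because every longer tower contains such chains.
One has to show instead that all of them are bounded.

We prove that the tower spectrum has no closure properties at all.

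\begin{maintheorem*}
Assume {\sf GCH}. Let $\Theta$ be a non-empty set of uncountable regular cardinals and let $\chi$ be a cardinal such that {\normalfont (I)} and {\normalfont (II)} hold.
Then there is a c.c.c.\ forcing extension in which $\cc = \chi$ and
\begin{enumerate}[\normalfont (1)]
\item $\spec(\tw) = \spec(\bb) = \Theta$,
\item for every $F_\sigma$-ideal $\J$ the tower spectrum of $\mathcal{P}(\omega)/\J$ is $\Theta$,
\item for all infinite regular $\mu \leq \lambda$ with $\lambda \geq \min(\Theta)$, there is a $(\lambda,\mu)$-gap if and only if $\lambda \in \Theta$.
\end{enumerate}
\end{maintheorem*}

Since (I) and (II) are necessary, this determines all possible pairs $(\spec(\tw), \cc)$.
For example, there may be towers of length $\aleph_n$ for all $0 < n < \omega$ and of length $\aleph_{\omega+2}$, but none of length $\aleph_{\omega+1}$.
Also, a weakly inaccessible $\lambda < \cc$ may be the only uncountable regular cardinal up to $\cc$ which is not the length of a tower.
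The theorem uses no large cardinals.
This should be compared with mad families: Schembecker \cite{Schembecker} recently obtained a mad spectrum which contains $\aleph_\omega$ and omits $\aleph_{\omega+1}$ from a failure of {\sf SCH}, and explained why the known copying arguments break down there under {\sf GCH}.

Several ingredients of the proof are known.
The basic step of our forcing is the generic embedding of a partial order by finite conditions, as in Hechler \cite{Hechler1972}, Laver \cite{Laver} and Farah \cite{Farah}.
The minimum of the spectrum is raised by small iterands, and names are compared through isomorphisms of complete subforcings, as in Shelah and Spinas \cite{SS}.
Such isomorphisms are organized for an iteration as a functor of the index set by Fischer and Schembecker \cite{FS}, and we do the same for partial orders.
Replacing a $\Delta$-system by a closed elementary submodel is a standard device; see for instance \cite{JK}.

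The new ingredient is the copying argument of Theorem~\ref{THM_Bounding}.
It needs no $\Delta$-system of infinite supports, and it allows the copied name to overlap the given names.
For this reason it treats successors of singular cardinals and inaccessible cardinals like all other regular cardinals.

\section{Preliminaries}

We identify $\mathcal{P}(\omega)$ with ${}^\omega 2$.
Ideals on $\omega$ are proper and contain all finite sets.
In a forcing, $q \leq p$ means that $q$ is stronger than $p$.

\begin{definition}
Let $\lambda$ and $\mu$ be infinite regular cardinals and let $\J$ be an ideal on $\omega$.
\begin{enumerate}[(1)]
\item A \emph{tower of length $\lambda$ in $\mathcal{P}(\omega)/\J$} is a strictly decreasing $\lambda$-sequence of non-zero elements without a non-zero lower bound.
The set of all such $\lambda$ is the \emph{tower spectrum} of $\mathcal{P}(\omega)/\J$.
For the ideal of finite sets it is denoted by $\spec(\tw)$.
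\item $\spec(\bb)$ is the set of all $\lambda$ for which there is a $<^*$-increasing $\lambda$-sequence in ${}^\omega\omega$ without an upper bound.
\item A \emph{$(\lambda,\mu)$-gap} consists of a strictly $\subseteq^*$-increasing sequence $\seq{a_\alpha}{\alpha<\lambda}$ and a strictly $\subseteq^*$-decreasing sequence $\seq{b_\xi}{\xi<\mu}$ of subsets of $\omega$ such that $a_\alpha \subseteq^* b_\xi$ for all $\alpha$ and $\xi$, but no $y$ satisfies $a_\alpha \subseteq^* y \subseteq^* b_\xi$ for all $\alpha$ and $\xi$.
\end{enumerate}
\end{definition}

Recall that $\pp$ is the least size of a family of subsets of $\omega$ which is \emph{centered}, i.e.\ has all finite intersections infinite, but has no infinite pseudo-intersection.

\begin{fact}[see \cite{Blass}]\label{FAC_ZFC}
We have $\aleph_1 \leq \pp \leq \tw \leq \bb$, and $2^\nu = \cc$ whenever $\aleph_0 \leq \nu < \tw$.
\end{fact}

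By K\"onig's theorem it follows that $\tw \leq \cof(\cc)$.
Hence (I) and (II) always hold for $\Theta = \spec(\tw)$ and $\chi = \cc$.
For part (2) of the Main Theorem we need the usual description of $F_\sigma$-ideals.

\begin{fact}[Mazur, \cite{Mazur}]\label{FAC_Mazur}
For every $F_\sigma$-ideal $\J$ there is a monotone subadditive function $\varphi:\mathcal{P}(\omega) \to [0,\infty]$, finite on finite sets, such that $\varphi(X) = \sup_n \varphi(X \cap n)$ for all $X$ and $\J = \set{X}{\varphi(X) < \infty}$.
\end{fact}

\section{Realizing arbitrary tower spectra}

We restate the goal together with the cardinal arithmetic that the proof uses.

\begin{maintheorem}\label{THM_Main}
Let $\Theta$ be a non-empty set of uncountable regular cardinals, let $\theta = \min(\Theta)$ and let $\chi \geq \sup(\Theta)$ be a cardinal.
Assume $2^{<\theta} = \theta$ and $\chi^{<\theta} = \chi$.
Then there is a c.c.c.\ forcing extension in which $\cc = \chi$ and
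\begin{enumerate}[\normalfont (1)]
\item $\spec(\tw) = \spec(\bb) = \Theta$,
\item for every $F_\sigma$-ideal $\J$ the tower spectrum of $\mathcal{P}(\omega)/\J$ is $\Theta$.
\end{enumerate}
If the ground model satisfies {\sf GCH}, then in addition
\begin{enumerate}[\normalfont (1)]\setcounter{enumi}{2}
\item for all infinite regular $\mu \leq \lambda$ with $\lambda \geq \theta$, there is a $(\lambda,\mu)$-gap if and only if $\lambda \in \Theta$.
\end{enumerate}
\end{maintheorem}

Under {\sf GCH} the two arithmetical assumptions follow from (II), so this implies the version in the introduction.
From now on $\Theta$, $\theta$ and $\chi$ are fixed as above.
We call a set \emph{small} if it has size less than $\theta$.
Note that $\theta^{<\theta} = |H(\theta)| = \theta$.

In Section~\ref{SEC_Forcing} we attach a forcing $\PP(Q)$ to every partial order $Q$.
It embeds $Q$, with the order reversed, into $\mathcal{P}(\omega)/\mathrm{fin}$ and makes $\pp \geq \theta$.
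In Section~\ref{SEC_Embeddings} we show that embeddings of partial orders induce complete embeddings of these forcings.
In Section~\ref{SEC_Order} we choose the partial order $L$.
It contains a linear order of size and cofinality $\kappa$ for each $\kappa \in \Theta$, and these produce the required towers, chains and gaps (Section~\ref{SEC_Witnesses}).

Section~\ref{SEC_Bounding} excludes the regular cardinals $\lambda > \theta$ outside $\Theta$.
Given names $\seq{\dot{x}_\alpha}{\alpha<\lambda}$ for a chain, we move one of them along an embedding into $L$ so that it becomes a bound.
Two observations make this possible.
First, it suffices to bound cofinally many members of the chain.
By the c.c.c.\ we therefore need only a single condition for each of $\lambda$ many $\beta$, and a condition has finitely many coordinates.
Second, a violation of a closed relation is witnessed by finite information.
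As we shall see, this makes additional overlaps between supports harmless.

\section{Defining the forcing}\label{SEC_Forcing}

Let $Q$ be a partial order.
The forcing has one coordinate for each point of $Q$, and one Mathias coordinate for each small centered family of names.
We use the family itself as the index of its coordinate, which avoids any bookkeeping.
The next two definitions form one simultaneous recursion.

\begin{definition}\label{DEF_Coordinates}
We define increasing sets $I_\gamma(Q)$ of \emph{coordinates} for $\gamma \leq \theta$.
Each coordinate $i \notin Q$ will be a pair $(a_i, \B_i)$, tagged so that it differs from the points of all partial orders under consideration.
A set $S$ of coordinates is \emph{closed} if $a_i \subseteq S$ for all $i \in S \setminus Q$.

Let $I_0(Q) = Q$ and take unions at limits.
Obtain $I_{\gamma+1}(Q)$ by adding to $I_\gamma(Q)$ all pairs $i = (a_i,\B_i)$ such that
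\begin{enumerate}[$\bullet$]
\item $a_i$ is a small closed subset of $I_\gamma(Q)$,
\item $\B_i$ is a small set of nice $\PP_{a_i}$-names for subsets of $\omega$, and $\PP_{a_i}$ forces that these sets form a centered family.
\end{enumerate}
Finally, let $I(Q) = I_\theta(Q)$.
\end{definition}

\begin{definition}\label{DEF_Forcing}
Let $S$ be closed.
A condition $p \in \PP_S$ consists of
\begin{enumerate}[$\bullet$]
\item a \emph{height} $n_p < \omega$ and a finite set $F_p \subseteq S$,
\item a set $s^p_i \subseteq n_p$ for each $i \in F_p$,
\item a finite set $E^p_i \subseteq \B_i$ for each $i \in F_p \setminus Q$.
\end{enumerate}
For closed $S'$, the restriction $p \restr S'$ keeps the height and the data at the coordinates in $F_p \cap S'$.
We let $q \leq p$ if
\begin{enumerate}[(O1)]
\item $n_p \leq n_q$, $F_p \subseteq F_q$, $s^q_i \cap n_p = s^p_i$ for $i \in F_p$, and $E^p_i \subseteq E^q_i$ for $i \in F_p \setminus Q$,
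\item $s^q_y \setminus n_p \subseteq s^q_x$ whenever $x < y$ are in $F_p \cap Q$,
\item $q \restr a_i \forces_{\PP_{a_i}} s^q_i \setminus n_p \subseteq \dot{B}$ whenever $i \in F_p \setminus Q$ and $\dot{B} \in E^p_i$.
\end{enumerate}
We write $\PP(Q)$ for $\PP_{I(Q)}$.
\end{definition}

For $i \in I_{\gamma+1}(Q)$, clause (O3) refers only to a forcing over a subset of $I_\gamma(Q)$, so the recursion is legitimate.
The relation $q \leq p$ does not depend on $S$, and it implies $q \restr S' \leq p \restr S'$ for closed $S'$.
Transitivity follows from this by induction on $\gamma$.
Unions of closed sets are closed.
As $\theta$ is regular, every small subset of $I(Q)$ is contained in a small closed subset of some $I_\gamma(Q)$ with $\gamma < \theta$.

\begin{remark}\label{REM_Trivial}
Clauses (O2) and (O3) are vacuous if $s_i^q = s_i^p$ for all $i \in F_p$.
Thus we may strengthen a condition by raising its height, by adding coordinates, or by enlarging the sets $E^p_i$.
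In particular $p \leq p \restr S$.
Further, suppose that $n_p = n_q$ and $s^p_i = s^q_i$ for all $i \in F_p \cap F_q$.
Then $p$ and $q$ have the common extension $p \cup q$ of the same height, obtained by taking the unions of all their data.
\end{remark}

\begin{lemma}
Every $\PP_S$ is c.c.c.
\end{lemma}

\begin{proof}
Any uncountable set of conditions has an uncountable subset on which the height is constant, the sets $F_p$ form a $\Delta$-system, and $s^p_i$ is constant for each $i$ in the root.
These conditions are pairwise compatible by Remark~\ref{REM_Trivial}.
\end{proof}

\section{Complete embeddings and isomorphisms}\label{SEC_Embeddings}

\begin{lemma}\label{LEM_Amalgam}
Let $S$ be closed, $p \in \PP(Q)$, $q \in \PP_S$ and $q \leq p \restr S$.
Then there is $r \leq p, q$ with $r \restr S = q$ and $F_r = F_p \cup F_q$ such that $s^r_i = s^p_i$ for all $i \in F_p \setminus (S \cup Q)$.
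Moreover, writing $Y = F_p \cap S \cap Q$, we may require either one of the following for all $x \in F_p \cap Q$:
\begin{align}
s^r_x \setminus n_p &= \set{k \in [n_p,n_q)}{k \in s^q_y \text{ for some } y \in Y \text{ with } y \geq x}, \tag{min}\\
s^r_x \setminus n_p &= \set{k \in [n_p,n_q)}{k \in s^q_y \text{ for all } y \in Y \text{ with } y \leq x}. \tag{max}
\end{align}
\end{lemma}

\begin{proof}
Let $r$ have height $n_q$ and the data of $q$ on $F_q$.
On $F_p \setminus (S \cup Q)$ use the data of $p$.
For $x \in (F_p \cap Q) \setminus S$, extend $s^p_x$ by the chosen formula.
For $x \in Y$ both formulas give $s^q_x \setminus n_p$, by (O2) for $q \leq p \restr S$.
Both right-hand sides decrease as $x$ increases, so (O2) holds for $r \leq p$.
Clause (O3) is vacuous for $i \notin S$, and for $i \in S$ it holds because $r \restr a_i = q \restr a_i$.
Finally, $r \leq q$ by Remark~\ref{REM_Trivial}.
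\end{proof}

\begin{corollary}\label{COR_Complete}
For closed $S$, the forcing $\PP_S$ is a complete subforcing of $\PP(Q)$, and $p \restr S$ is a reduction of $p$.
Hence, if $p$ forces a Borel statement about reals with $\PP_S$-names, then $p \restr S$ forces it, both in $\PP_S$ and in $\PP(Q)$.
\end{corollary}

\begin{proof}
If two conditions of $\PP_S$ have a common extension $r \in \PP(Q)$, then $r \restr S$ is one as well.
The rest follows from Lemma~\ref{LEM_Amalgam} and Borel absoluteness.
\end{proof}

\begin{definition}
The \emph{support} of a coordinate $i \in I(Q)$ is the small set $\supp(i) = \{i\}$ if $i \in Q$, and $\supp(i) = a_i \cap Q$ otherwise.
\end{definition}

Subsets of $Q$ carry the induced order.
An \emph{embedding} of partial orders is an injection which preserves and reflects the order.

\begin{lemma}\label{LEM_Functor}\
\begin{enumerate}[\normalfont (1)]
\item For $K \subseteq Q$ we have $I(K) = \set{i \in I(Q)}{\supp(i) \subseteq K}$.
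This set is closed, and $\PP(K) = \PP_{I(K)}$.
In particular $I(K) \cap I(K') = I(K \cap K')$.
\item Every embedding $h: Q \to Q'$ induces a bijection $I(Q) \to I(h[Q])$ and an isomorphism $\PP(Q) \to \PP(h[Q])$, both denoted by $h$, with $\supp(h(i)) = h[\supp(i)]$.
These maps respect identities, compositions and restrictions to subsets of $Q$.
\item If $Q \in H(\theta)$, then all conditions of $\PP(Q)$ and all nice $\PP(Q)$-names for reals belong to $H(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We show by induction on $\gamma$ that $I_\gamma(K) = \set{i \in I_\gamma(Q)}{\supp(i) \subseteq K}$, and that for closed $S \subseteq I_\gamma(K)$ the forcing $\PP_S$ is the same over $K$ and over $Q$.
For the successor step, let $a \subseteq I_\gamma(Q)$ be closed.
Then $a \cap Q \subseteq K$ holds exactly if every member of $a$ has its support in $K$, i.e.\ if $a \subseteq I_\gamma(K)$.
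In this case $\PP_a$ is the same over $K$ and over $Q$, so the same pairs $(a,\B)$ are added.

(2) By (1) we may assume that $h$ is onto.
Recursively put $h(a_i,\B_i) = (h[a_i], h[\B_i])$.
On a condition, $h$ acts by renaming its coordinates and the names in the sets $E_i^p$, and on names it acts as usual.
Definitions~\ref{DEF_Coordinates} and~\ref{DEF_Forcing} refer to nothing but the order of $Q$.
So by induction on $\gamma$ this gives a bijection $I_\gamma(Q) \to I_\gamma(Q')$ and isomorphisms $\PP_S \to \PP_{h[S]}$ for all closed $S \subseteq I_\gamma(Q)$.
The remaining claims follow by the same induction.

(3) Nice names are countable by the c.c.c.
Hence, by induction on $\gamma$, each coordinate is built from a small set of elements of $H(\theta)$.
The same is then true for conditions and nice names.
\end{proof}

For $K \subseteq Q$ we abbreviate $p \restr I(K)$ by $p|_K$.
Since $\theta$ is regular and uncountable, every nice $\PP(Q)$-name for a real is a $\PP(K)$-name for some small $K \subseteq Q$.
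By Lemma~\ref{LEM_Functor}, for small $K$ there are at most $\theta$ conditions in $\PP(K)$ and at most $\theta$ nice $\PP(K)$-names for reals.

\section{The index order}\label{SEC_Order}

We use the classical alternating lexicographic order on finite sequences.

\begin{definition}
For $\kappa \in \Theta$ let $L_\kappa$ be the set of finite sequences of ordinals below $\kappa + \kappa$.
We put $z(k) = -1$ for $k \geq |z|$.
For distinct $y, z \in L_\kappa$ and the least $k$ with $y(k) \neq z(k)$, let $y < z$ if
\[
k \text{ is even and } y(k) < z(k), \qquad \text{or} \qquad k \text{ is odd and } y(k) > z(k).
\]
Let $L$ be the disjoint union of the linear orders $L_\kappa$ for $\kappa \in \Theta$ and of $\chi$ many one-point orders.
We call these the \emph{components} of $L$.
Points in different components are incomparable.
\end{definition}

Thus $|L| = \chi$, and the size of each component lies in $\Theta \cup \{1\}$.
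The sequence $\seq{\langle \kappa + \eta\rangle}{\eta < \kappa}$ is increasing and cofinal in $L_\kappa$.
For $t \in L_\kappa$ the cone $[t] = \set{z \in L_\kappa}{t \subseteq z}$ is convex.
If $|t|$ is even, then $z \mapsto t \concat z$ is an isomorphism of $L_\kappa$ onto $[t]$.
So every cone contains a copy of $L_\kappa$.

The next lemma is the reason for choosing this order.
It says that a cut over an elementary submodel is described inside the model, and that this description can be realized over any set of size less than $\kappa$.

\begin{lemma}\label{LEM_Room}
Let $\rho$ be a large regular cardinal, $N \prec H(\rho)$, $\kappa \in \Theta \cap N$ and $x \in L_\kappa \setminus N$.
Then there is a set $D \subseteq L_\kappa$ with $D \in N$ such that
\begin{enumerate}[\normalfont (1)]
\item for all $z \in L_\kappa \cap N$ we have $z < x$ if and only if $z \in D$,
\item for every $T \subseteq L_\kappa$ with $|T| < \kappa$ there is an embedding $j: L_\kappa \to L_\kappa \setminus T$ such that for all $z \in T$ and $y \in L_\kappa$ we have $z < j(y)$ if and only if $z \in D$.
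\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be least with $x(k) \notin N$ and let $t = x \restr k \in N$.
Let $\xi$ be the least ordinal in $N$ above $x(k)$, so $\xi \leq \kappa + \kappa$.
Define $D \in N$ as follows.
If $z \notin [t]$, put $z$ into $D$ if $z < t$.
If $z \in [t]$, put $z$ into $D$ if
\[
k \text{ is even and } z(k) < \xi, \qquad \text{or} \qquad k \text{ is odd and } z(k) \geq \xi.
\]
As $[t]$ is convex, a point $z \notin [t]$ lies below all of $[t]$ if $z \in D$, and above all of $[t]$ otherwise.
So in both parts we only have to consider $z \in [t]$.

(1) If $z \in [t] \cap N$, then $z(k) \neq x(k)$, and $z(k) < x(k)$ holds exactly if $z(k) < \xi$.
This gives the claim.

(2) Choose $\eta < \kappa + \kappa$ above all entries of all members of $T$.
Let $t' = t \concat \langle \eta \rangle$ if $\xi = \kappa + \kappa$, and $t' = t \concat \langle \xi, \eta \rangle$ otherwise.
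Then $[t'] \cap T = \emptyset$.
Let $z \in T \cap [t]$ and $y \in [t']$.
If $z(k) \neq \xi$, then $z$ and $y$ first differ at $k$, and $z(k) < y(k)$ holds exactly if $z(k) < \xi$.
If $z(k) = \xi$, then they first differ at $k+1$, where $z(k+1) < \eta = y(k+1)$, so $z < y$ holds exactly if $k$ is odd.
In both cases $z < y$ is equivalent to $z \in D$.
Hence any embedding $j: L_\kappa \to [t']$ works.
\end{proof}

\section{Adding towers, chains and gaps}\label{SEC_Witnesses}

Let $G$ be $\PP(L)$-generic.
For $i \in I(L)$ put $A_i = \bigcup \set{s^p_i}{p \in G,\ i \in F_p}$.

\begin{lemma}\label{LEM_Basic}
The following hold in $V[G]$.
\begin{enumerate}[\normalfont (1)]
\item Let $x,y \in L$. If $x < y$, then $A_y \subseteq^* A_x$. If $y \not\leq x$, then $A_x \setminus A_y$ is infinite. In particular, each $A_x$ is infinite.
\item $\cc = \chi$.
\item $\pp \geq \theta$.
\end{enumerate}
\end{lemma}

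\begin{proof}
(1) The first claim follows from (O2).
For the second, let $x, y \in F_p$.
Raise the height of $p$ by one and add $n_p$ to $s^p_z$ exactly for those $z \in F_p \cap L$ with $z \leq x$.
This extension of $p$ forces $n_p \in A_x \setminus A_y$.

(2) By (1) the sets $A_x$ for $x \in L$ are distinct.
Conversely, there are $\chi^{<\theta} = \chi$ small sets $K \subseteq L$, and for each of them at most $\theta$ nice $\PP(K)$-names for reals.

(3) Every small centered family in $V[G]$ is the interpretation of a small set $\B$ of nice names which the trivial condition forces to be centered.
These are $\PP_a$-names for some small closed $a \subseteq I(L)$.
By Corollary~\ref{COR_Complete}, $i = (a,\B)$ is a coordinate.
By (O3) and density, $A_i$ is almost contained in each member of the family.

To see that $A_i$ is infinite, let $i \in F_p$.
Choose $q \leq p \restr a$ in $\PP_a$ and $k \in [n_p,n_q)$ such that $q \forces k \in \dot{B}$ for all $\dot{B} \in E^p_i$.
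Take $r$ as in Lemma~\ref{LEM_Amalgam} with $S = a$, and add $k$ to $s^r_i$.
The result still extends $p$.
Indeed, (O3) holds at $i$ by the choice of $q$, it is unaffected at the coordinates in $a$, and it is vacuous at all others.
\end{proof}

\begin{lemma}\label{LEM_Holes}
Let $\kappa \in \Theta$ and $f \in {}^\omega\omega \cap V[G]$.
Then for all sufficiently large $x \in L_\kappa$ there are infinitely many $n$ with $A_x \cap [n,f(n)] = \emptyset$.
\end{lemma}

\begin{proof}
Let $\dot{f}$ be a $\PP(K)$-name for $f$ with $K$ small.
As $\kappa \geq \theta$, the set $K \cap L_\kappa$ is bounded in $L_\kappa$.
Let $x \in L_\kappa$ be strictly above it.
Given $p$ with $x \in F_p$ and $n \geq n_p$, choose $q \leq p|_K$ in $\PP(K)$ which forces $\dot{f}(n) < n_q$.
Apply Lemma~\ref{LEM_Amalgam} with (min).
No point of $K$ lies above $x$, so $s^r_x \setminus n_p = \emptyset$.
Thus $r \leq p$ forces $A_x \cap [n,\dot{f}(n)] = \emptyset$.
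\end{proof}

\begin{lemma}\label{LEM_Towers}
In $V[G]$, every $\kappa \in \Theta$ belongs to $\spec(\bb)$ and to the tower spectrum of $\mathcal{P}(\omega)/\J$ for every $F_\sigma$-ideal $\J$.
\end{lemma}

\begin{proof}
Let $x$ range over an increasing cofinal $\kappa$-sequence in $L_\kappa$, and let $e_x$ be the increasing enumeration of $A_x$.
If $x < y$, then Lemma~\ref{LEM_Basic}(1) gives $|A_y \cap k| < |A_x \cap k|$ for all large $k$, so $e_x <^* e_y$.
If $A_x \cap [n,f(n)] = \emptyset$, then $e_x(n) > f(n)$.
So by Lemma~\ref{LEM_Holes} the functions $e_x$ are unbounded.

Now let $\varphi$ describe $\J$ as in Fact~\ref{FAC_Mazur}.
Partition $\omega$ into finite intervals $U_n$ with $\varphi(U_n) \geq n$ and put $X_x = \bigcup_{n \in A_x} U_n$.
These sets are non-zero and strictly decreasing modulo $\J$.
Given $Y \notin \J$, choose $f$ such that
\[
\varphi\Big(Y \cap \bigcup_{n \leq k \leq f(n)} U_k\Big) \geq n \quad \text{for all } n.
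\]
By Lemma~\ref{LEM_Holes} we have $\varphi(Y \setminus X_x) = \infty$ for all large $x$.
So $Y$ is not a lower bound.
\end{proof}

\begin{lemma}\label{LEM_Gaps}
In $V[G]$ there is a $(\kappa,\mu)$-gap for every $\kappa \in \Theta$ and every infinite regular $\mu \leq \kappa$.
\end{lemma}

\begin{proof}
Split $L_\kappa$ into $D = \set{z}{z(0) < \mu}$ and $E = \set{z}{z(0) \geq \mu}$, so that $D$ lies below $E$.
The sequence $\seq{\langle \xi \rangle}{\xi < \mu}$ is increasing and cofinal in $D$.
The sequence $\seq{\langle \mu, \kappa + \eta \rangle}{\eta < \kappa}$ is decreasing and coinitial in $E$.
By Lemma~\ref{LEM_Basic}(1) it suffices to show that no $Y$ satisfies $A_x \subseteq^* Y \subseteq^* A_d$ for all $x \in E$ and $d \in D$.

Suppose that $p$ forces this of a $\PP(K)$-name $\dot{Y}$, where $K$ is small.
Choose $x \in E$ strictly below $K \cap E$.
Extending $p$, we may assume that $x \in F_p$ and $p \forces A_x \setminus n_p \subseteq \dot{Y}$.
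The finite set $W = \set{y \in F_p \cap K}{y \leq x}$ is contained in $D$.
As $D$ has no maximum, Lemma~\ref{LEM_Basic}(1) shows that $p$ forces $\bigcap_{y \in W} A_y \setminus \dot{Y}$ to be infinite, where the empty intersection is $\omega$.
By Corollary~\ref{COR_Complete}, so does $p|_K$.

Choose $q \leq p|_K$ in $\PP(K)$ and $k \in [n_p,n_q)$ such that $q \forces k \notin \dot{Y}$ and $k \in s^q_y$ for all $y \in W$.
Lemma~\ref{LEM_Amalgam} with (max) yields $r \leq p, q$ with $k \in s^r_x$.
This is a contradiction.
\end{proof}

\section{The isomorphism-of-names argument}\label{SEC_Bounding}

All the exclusions in the Main Theorem are instances of the following result.
The relation in it need not be transitive.

\begin{theorem}\label{THM_Bounding}
Let $\lambda > \theta$ be regular with $\lambda \notin \Theta$, and let $\nu$ be a cardinal with $\theta \leq \nu = \nu^{<\theta} < \lambda$.
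Then $\PP(L)$ forces the following.

Suppose that $\lhd$ is an $F_\sigma$-relation on ${}^\omega 2$, that $x_\beta \lhd x_\alpha$ for all $\beta < \alpha < \lambda$, and that $\seq{B_\xi}{\xi < \nu}$ are Borel sets, each of which contains all $x_\alpha$.
Then there is $y \in \bigcap_{\xi<\nu} B_\xi$ such that $x_\beta \lhd y$ for $\lambda$ many $\beta < \lambda$.
\end{theorem}

\begin{proof}
Let $p$ force the hypotheses for names $\dot{x}_\alpha$, $\dot{B}_\xi$ and $\lhd = \bigcup_{m<\omega} \dot{C}_m$, where each $\dot{C}_m$ is closed.
It suffices to find an extension of $p$ which forces the conclusion.
Choose $Z \subseteq L$ of size at most $\nu$ such that $p \in \PP(Z)$ and all $\dot{B}_\xi$ and $\dot{C}_m$ have codes given by $\PP(Z)$-names.
We may assume that $\dot{x}_\alpha$ is a nice $\PP(K_\alpha)$-name, where $K_\alpha \subseteq L$ is small.

\medskip\noindent\emph{Step 1: Describing one name over a submodel.}
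Take $N \prec H(\rho)$, for a large regular $\rho$, such that $N$ contains the objects above, $|N| = \nu$, $\nu + 1 \subseteq N$ and ${}^{<\theta}N \subseteq N$.
Then $H(\theta) \subseteq N$, and every element of $N$ of size at most $\nu$ is a subset of $N$.
Fix $\delta < \lambda$ above $N \cap \lambda$.

Choose a partial order $Q \in H(\theta)$, an isomorphism $e: Q \to K_\delta$ and a nice $\PP(Q)$-name $\dot{x}$ with $e(\dot{x}) = \dot{x}_\delta$.
By Lemma~\ref{LEM_Functor}(3), both $Q$ and $\dot{x}$ are in $N$.
For $a \in Q$ let $M_a$ be the component of $L$ containing $e(a)$.
Since $\lambda \notin \Theta$, no component has size $\lambda$.
So $Q$ is partitioned into the sets
\begin{align*}
Q_0 &= \set{a}{e(a) \in N},\\
Q_1 &= \set{a}{e(a) \notin N,\ M_a \in N,\ |M_a| > \lambda},\\
Q_2 &= \set{a}{e(a) \notin N,\ M_a \in N,\ |M_a| < \lambda},\\
Q_3 &= \set{a}{M_a \notin N}.
\end{align*}
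Let $R = e[Q_0]$.
For $a \in Q_1$ let $D_a \in N$ be the subset of $M_a$ which Lemma~\ref{LEM_Room} provides for $e(a)$.

Given $T \subseteq L$, call an embedding $h: Q \to L$ \emph{good over $T$} if
\begin{enumerate}[(G1)]
\item $h \restr Q_0 = e \restr Q_0$, and $h(a) \notin T$ for $a \notin Q_0$,
\item $h(a) \in M_a$ for $a \in Q_1 \cup Q_2$,
\item for $a \in Q_1$ and $z \in T \cap M_a$ we have $z < h(a)$ if and only if $z \in D_a$,
\item for $a \in Q_3$ the component of $h(a)$ is disjoint from $T$.
\end{enumerate}
The parameters of this definition are small sequences of elements of $N$, so they belong to $N$.
Moreover, $e$ is good over every subset of $L \cap N$.

For $\beta < \lambda$ put $T_\beta = Z \cup R \cup K_\beta$.
If $\beta \in N$, then $T_\beta \subseteq N$.
In that case $\delta$ and $e$ witness the statement
\begin{quote}
there are $\alpha \in (\beta,\lambda)$ and an embedding $h: Q \to L$ which is good over $T_\beta$ and satisfies $h(\dot{x}) = \dot{x}_\alpha$.
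\end{quote}
By elementarity, this statement holds for all $\beta < \lambda$.
Fix a witnessing embedding $h_\beta$ for each $\beta$.
Then
\begin{equation}\label{EQ_Root}
T_\beta \cap h_\beta[Q] = R,
\end{equation}
and $p$ forces that $\dot{x}_\beta \lhd h_\beta(\dot{x})$ and that $h_\beta(\dot{x}) \in \dot{B}_\xi$ for all $\xi$.

\medskip\noindent\emph{Step 2: Stabilizing finite data.}
For each $\beta$ choose $r_\beta \leq p$ and $m_\beta < \omega$ with
\begin{equation}\label{EQ_Closed}
r_\beta \forces (\dot{x}_\beta, h_\beta(\dot{x})) \in \dot{C}_{m_\beta}.
\end{equation}
The set $I(T_\beta) \cup I(h_\beta[Q])$ is closed, so by Corollary~\ref{COR_Complete} we may assume that it contains $F_{r_\beta}$.
Then $r_\beta = v_\beta \cup h_\beta(u_\beta)$, where
\[
v_\beta = r_\beta|_{T_\beta} \in \PP(T_\beta) \qquad \text{and} \qquad u_\beta = h_\beta^{-1}\big(r_\beta|_{h_\beta[Q]}\big) \in \PP(Q).
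\]
Note that $v_\beta \leq p$.
Since $|\PP(Q)| \leq \theta < \lambda$ and $\lambda$ is regular, there is $J \subseteq \lambda$ of size $\lambda$ such that
\begin{enumerate}[(J1)]
\item $u_\beta = u$ and $m_\beta = m$ do not depend on $\beta \in J$,
\item for each of the finitely many $a \in F_u \cap Q_2$, the point $h_\beta(a)$ does not depend on $\beta \in J$,
\item the finite sets $F_{v_\beta}$ for $\beta \in J$ form a $\Delta$-system with some root $F$.
\end{enumerate}
For (J2) we use (G2) and $|M_a| < \lambda$.
Fix $\beta_0 \in J$.

\medskip\noindent\emph{Step 3: The new name.}
Let $T = (L \cap N) \cup \bigcup_{\beta<\lambda} K_\beta$.
This set has size at most $\lambda$ and contains every $T_\beta$.
For $a \in Q_1$ we have $|M_a| > \lambda$.
So Lemma~\ref{LEM_Room}(2) gives an embedding $j_a: M_a \to M_a \setminus T$ whose values lie above exactly those $z \in T \cap M_a$ which belong to $D_a$.
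We choose $j_a$ to depend only on the pair $(M_a,D_a)$.
Define $\pi: Q \to L$ by
\[
\pi(a) = \begin{cases} j_a(e(a)) & \text{if } a \in Q_1,\\ h_{\beta_0}(a) & \text{otherwise.} \end{cases}
\]

We check that $\pi$ is an embedding.
The points $\pi(a)$ and $h_{\beta_0}(a)$ always lie in the same component.
So we only have to compare $a \in Q_1$ with some $b \neq a$ such that $M_b = M_a$, and then $b \in Q_0 \cup Q_1$.
For $z \in M_a \cap N$ we have $z \in T$, so $z < \pi(a)$ and $z < e(a)$ are both equivalent to $z \in D_a$.
This settles the case $b \in Q_0$.
If $b \in Q_1$ and $D_a = D_b$, then $j_a = j_b$ and the claim is clear.
If $b \in Q_1$ and $D_a \neq D_b$, then by elementarity some $z \in N$ lies in exactly one of the two sets, say in $D_b$.
Then $e(a) < z < e(b)$ and $\pi(a) < z < \pi(b)$, as required.

By construction, $\pi$ is good over $T_{\beta_0}$.
Let $\dot{y} = \pi(\dot{x})$.
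The map which is the identity on $Z$ and sends each $h_{\beta_0}(a)$ to $\pi(a)$ is an isomorphism from $Z \cup h_{\beta_0}[Q]$ onto $Z \cup \pi[Q]$.
Indeed, it moves only the points $h_{\beta_0}(a)$ with $a \in Q_1$, and by (G1)--(G3) these and their images lie outside $Z$ and in the same position relative to $Z$.
The induced isomorphism of forcings fixes $p$ and the codes of the $\dot{B}_\xi$, and it sends $h_{\beta_0}(\dot{x})$ to $\dot{y}$.
By Corollary~\ref{COR_Complete},
\begin{equation}\label{EQ_Borel}
p \forces \dot{y} \in \dot{B}_\xi \quad \text{for all } \xi < \nu.
\end{equation}

\medskip\noindent\emph{Step 4: Copying the conditions.}
Let $i \in F_u \setminus I(Q_0)$.
Then $\supp(i)$ contains some $a \notin Q_0$, and $\pi(a) \notin T_{\beta_0}$.
Hence $\pi(i) \notin I(T_{\beta_0})$, and in particular $\pi(i) \notin F$.
By (J3), $\pi(i)$ belongs to $F_{v_\beta}$ for at most one $\beta \in J$.
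Removing finitely many elements from $J$, we obtain a set $J'$ such that
\[
F_{v_\beta} \cap F_{\pi(u)} \subseteq I(R) \quad \text{for all } \beta \in J'.
\]
Since $\pi$ and $h_\beta$ agree on $Q_0$, we have $\pi(u)|_R = h_\beta(u)|_R = v_\beta|_R$.
So for $\beta \in J'$, Remark~\ref{REM_Trivial} gives the condition
\[
r^*_\beta = v_\beta \cup \pi(u) \leq p,
\]
which has the same height as $r_\beta$.

\medskip\noindent\emph{Step 5: For $\beta \in J'$ we have $r^*_\beta \forces (\dot{x}_\beta, \dot{y}) \in \dot{C}_m$.}
Suppose not.
As $\dot{C}_m$ is closed, there are $w \leq r^*_\beta$ and $\sigma, \tau \in {}^{<\omega}2$ such that
\[
w \forces \sigma \subseteq \dot{x}_\beta,\quad \tau \subseteq \dot{y} \quad \text{and} \quad ([\sigma] \times [\tau]) \cap \dot{C}_m = \emptyset.
\]
Put
\[
w_0 = w|_{T_\beta} \qquad \text{and} \qquad w_1 = (h_\beta \circ \pi^{-1})\big(w|_{\pi[Q]}\big).
\]
By Corollary~\ref{COR_Complete} and Lemma~\ref{LEM_Functor}, $w_0$ forces the first and the third statement, and $w_1$ forces $\tau \subseteq h_\beta(\dot{x})$.
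Also $w_0 \leq v_\beta$ and $w_1 \leq h_\beta(u)$.

The conditions $w_0$ and $w_1$ have the same height.
By \eqref{EQ_Root} their common coordinates lie in $I(R)$, and $w_0|_R = w|_R = w_1|_R$.
Hence $w' = w_0 \cup w_1$ is a common extension, with $w'|_{T_\beta} = w_0$ and $w'|_{h_\beta[Q]} = w_1$.
It forces $(\dot{x}_\beta, h_\beta(\dot{x})) \notin \dot{C}_m$.
We show that $w' \leq r_\beta$, which contradicts \eqref{EQ_Closed}.

Each coordinate of $r_\beta$ lies in one of the closed sets $I(T_\beta)$ and $I(h_\beta[Q])$.
Therefore (O1) and (O3) follow from $w_0 \leq v_\beta$ and $w_1 \leq h_\beta(u)$.
So does (O2) for two points which are both in $T_\beta$ or both in $h_\beta[Q]$.
It remains to check (O2) for comparable points $z \in F_{v_\beta} \cap L$ and $h_\beta(a)$, where $a \in (F_u \cap Q) \setminus Q_0$.
We claim that $z$ is related to $\pi(a)$ exactly as it is related to $h_\beta(a)$.
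\begin{enumerate}[$\bullet$]
\item If $a \in Q_1$, then $z \in T_\beta \cap M_a$ differs from both points. Each of $z < h_\beta(a)$ and $z < \pi(a)$ is equivalent to $z \in D_a$.
\item If $a \in Q_2$, then $h_\beta(a) = h_{\beta_0}(a) = \pi(a)$ by (J2).
\item The case $a \in Q_3$ does not occur, by (G4).
\end{enumerate}
Both $z$ and $\pi(a)$ belong to $F_{r^*_\beta}$, and
\[
s^{w'}_z = s^w_z, \qquad s^{w'}_{h_\beta(a)} = s^w_{\pi(a)}.
\]
Thus the required inclusion is an instance of (O2) for $w \leq r^*_\beta$.
This completes Step~5.

\medskip
Finally, some extension of $p$ forces that $r^*_\beta \in G$ for $\lambda$ many $\beta \in J'$.
Otherwise, by the c.c.c.\ and the regularity of $\lambda$, there would be a single $\gamma < \lambda$ such that $p$ forces $r^*_\beta \notin G$ for all $\beta \in J' \setminus \gamma$.
This is impossible, as $r^*_\beta \leq p$.
By \eqref{EQ_Borel} and Step~5, such an extension forces that $\dot{y}$ is as desired.
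\end{proof}

\begin{remark}
We never claimed that $\pi[Q] \cap T_\beta = R$ for all $\beta \in J'$.
On $Q_2$ the copy may meet the supports $T_\beta$ in an uncontrolled way.
Step~5 works regardless, since it passes from a condition $w$ for the overlapping pair of supports to a condition $w'$ for a pair which meets only in $R$.
\end{remark}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Main Theorem~\ref{THM_Main}]
Let $G$ be $\PP(L)$-generic.
The forcing is c.c.c., and by Lemma~\ref{LEM_Basic} we have $\cc = \chi$ and $\pp \geq \theta$ in $V[G]$.
The ideal of finite sets is $F_\sigma$, so the claim about $\spec(\tw)$ is a special case of (2).
By Lemmas~\ref{LEM_Towers} and~\ref{LEM_Gaps}, each $\kappa \in \Theta$ has all the required witnesses.
Now let $\lambda \notin \Theta$ be an infinite regular cardinal, and let $\J \in V[G]$ be an $F_\sigma$-ideal, described by $\varphi$ as in Fact~\ref{FAC_Mazur}.

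\medskip\noindent\emph{The case $\lambda < \theta$.}
We have $\lambda \notin \spec(\bb)$ because $\theta \leq \pp \leq \bb$.
Let $\seq{X_\alpha}{\alpha<\lambda}$ be non-zero and decreasing modulo $\J$.
Then no finite intersection of the $X_\alpha$ lies in $\J$.
Hence the sets
\[
[X_\alpha]^{<\omega} \quad (\alpha < \lambda) \qquad \text{and} \qquad \set{s \in [\omega]^{<\omega}}{\varphi(s) \geq n} \quad (n < \omega)
\]
form a centered family on the countable set $[\omega]^{<\omega}$.
As $\lambda < \pp$, it has an infinite pseudo-intersection $P$.
The set $\bigcup P$ is not in $\J$ and is almost contained in every $X_\alpha$.
So the sequence is not a tower.

\medskip\noindent\emph{The case $\lambda > \theta$.}
We apply Theorem~\ref{THM_Bounding} with $\nu = \theta$.
For towers, let $x \lhd y$ mean $y \setminus x \in \J$, and use the Borel set $\mathcal{P}(\omega) \setminus \J$.
Every decreasing $\lambda$-sequence of non-zero elements then has a non-zero element below cofinally many of its members, and hence below all of them.
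For chains of functions, identify ${}^\omega\omega$ with a $G_\delta$-subset of ${}^\omega 2$.
The relation $<^*$ is the trace of an $F_\sigma$-relation on ${}^\omega 2$.
Using ${}^\omega\omega$ as the Borel set, we see that every $<^*$-increasing $\lambda$-sequence is bounded.
This proves (1) and (2).

For (3) assume that $V$ satisfies {\sf GCH}.
Let $\mu \leq \lambda$ be infinite and regular.
Let $\seq{a_\alpha}{\alpha<\lambda}$ be $\subseteq^*$-increasing and $\seq{b_\xi}{\xi<\mu}$ be $\subseteq^*$-decreasing, with $a_\alpha \subseteq^* b_\xi$ for all $\alpha$ and $\xi$.

If $\mu < \lambda$, put $\nu = \max(\mu,\theta)$, so that $\nu^{<\theta} = \nu < \lambda$ in $V$.
Apply Theorem~\ref{THM_Bounding} to the relation $\subseteq^*$, the sequence $\seq{a_\alpha}{\alpha<\lambda}$ and the Borel sets $\set{y}{y \subseteq^* b_\xi}$.
The resulting $y$ lies between the two sequences.

If $\mu = \lambda$, identify ${}^\omega 2$ with its square.
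Apply Theorem~\ref{THM_Bounding} with $\nu = \theta$ to the pairs $x_\alpha = (a_\alpha,b_\alpha)$, the Borel set $\set{(a,b)}{a \subseteq^* b}$ and the $F_\sigma$-relation
\[
(a,b) \lhd (a',b') \iff a \subseteq^* a' \text{ and } b' \subseteq^* b.
\]
We obtain $(a,b)$ with $a_\beta \subseteq^* a \subseteq^* b \subseteq^* b_\beta$ for cofinally many $\beta$, and hence for all $\beta$.
So there is no $(\lambda,\mu)$-gap in either case.
\end{proof}

Together with Fact~\ref{FAC_ZFC} we obtain the classification.

\begin{corollary}
Assume {\sf GCH}. For a set $\Theta$ of cardinals and a cardinal $\chi$ the following are equivalent.
\begin{enumerate}[\normalfont (1)]
\item Some cofinality preserving forcing extension satisfies $\spec(\tw) = \Theta$ and $\cc = \chi$.
\item Some c.c.c.\ forcing extension satisfies $\spec(\tw) = \Theta$ and $\cc = \chi$.
\item $\Theta$ is a non-empty set of uncountable regular cardinals with $\sup(\Theta) \leq \chi$ and $\min(\Theta) \leq \cof(\chi)$.
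\end{enumerate}
\end{corollary}

Main Theorem~\ref{THM_Main} also shows that every non-empty set of uncountable regular cardinals can be $\spec(\bb)$.
In our models the two spectra coincide, because Theorem~\ref{THM_Bounding} treats all $F_\sigma$-relations alike.
They can differ, for instance when $\tw < \bb$, and we do not classify their joint behaviour.

\begin{question}
Let $\Theta_0 \subseteq \Theta_1$ be non-empty sets of uncountable regular cardinals.
Is there a forcing extension in which $\spec(\bb) = \Theta_0$ and $\spec(\tw) = \Theta_1$?
\end{question}

\end{document}
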